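\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fg}{\mathfrak g}
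\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bd}{\mathbf d}
\newcommand{\pot}[1]{[\![#1]\!]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Tame potentially Barsotti--Tate deformation rings]{Cohen--Macaulayness of tame potentially\\ Barsotti--Tate deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field with ramification index $e$, where $p>2$, and let $N$ be prime to $p$. We prove that the potentially Barsotti--Tate deformation rings of $K$ with inertial type of exponent dividing $N$ have Cohen--Macaulay normalization in all ranks if and only if $eN\le p-1$. The same inequality decides whether Kisin's resolution has vanishing higher direct images. In particular, the rank two Cohen--Macaulayness theorem of Le Hung, M\'ezard and Morra extends to every rank for principal series types over $\Q_p$, but for general tame types it fails in higher rank over every $p$-adic field.
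\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Potentially Barsotti--Tate deformation rings are the local conditions at $p$ in modularity lifting theorems of weight two \cite{Kis09}. Their generic fibers are regular, but their integral singularities are poorly understood. These matter in applications: Cohen--Macaulayness of the rings, or of their normalizations, is used to pass from $R[1/p]=\mathbb T[1/p]$ to integral statements, cf.\ \cite[\S8]{HP19} and \cite[\S1.1]{LMM}. The basic tool is Kisin's resolution by a moduli space of Breuil--Kisin modules, extended to tame descent data by Caraiani and Levin \cite{CL18}. It has the singularities of a local model of a Shimura variety. The difficulty is to control what happens when its fibers, the Kisin varieties, are contracted.

The first interesting case is a scalar residual representation of rank two. Its ordinary deformations carry an invariant line, which is arbitrary at the closed point. The resolution therefore contains a projective line, near which it looks like the total space of a vector bundle. Snowden \cite{Sno18} used this picture to prove that ordinary deformation rings become normal and Cohen--Macaulay after adjoining a Frobenius eigenvalue.

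Le Hung, M\'ezard and Morra \cite{LMM} proved that in rank two, over an unramified field and for $p\ge7$, the normalization of every tame potentially Barsotti--Tate deformation ring has rational singularities, and so is Cohen--Macaulay. Kansal and Savoie \cite{KS} obtained a parallel result for the components of the reduced Emerton--Gee stack for $\GL_2$. The rings themselves need not be Cohen--Macaulay \cite{LMM}. For other Hodge--Tate weights in rank two over $\Q_p$, see \cite{HP19,Bao26}. These results leave open whether the normalizations remain Cohen--Macaulay in higher rank and over ramified fields.

We answer this question by determining exactly for which fields and which exponents of the inertial type the property holds in all ranks, cf.\ Theorem \ref{main}. The answer depends only on whether the total ramification needed to reach good reduction is at most $p-1$.

Below this bound the resolution is finite. At the bound we reduce to semisimple residual representations, whose Kisin varieties are unions of products of Grassmannians. We compute their normal cones and apply vanishing theorems of Mathieu and van der Kallen which rest on Frobenius splitting. This is a higher rank form of Snowden's method, and it uses the Cohen--Macaulayness of parahoric local models \cite{HR23}. Above the bound we construct a Kisin variety having a hexagon of projective lines as a connected component. The idea of describing such a variety by submodules comes from the theory of quiver Grassmannians \cite{Rei13}. Universal extensions by \'etale and multiplicative modules isolate the hexagon and ensure that no divisor is contracted. Its first cohomology group then survives as local cohomology of the normalization.

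\section{Main result}

Let $p>2$. Let $K/\Q_p$ be a finite extension with ramification index $e$ and residue degree $f$. Fix an integer $N\ge1$ prime to $p$ and put
\[
e'=eN.
\]
Let $\cO$ be the ring of integers in a sufficiently large finite extension of $\Q_p$, with residue field $\F$. We enlarge $\cO$ whenever convenient.

We consider triples $(\bar\rho,\bd,\tau)$. Here $\bar\rho\colon G_K\to\GL_n(\F)$ is continuous, with $n$ arbitrary. The Hodge type $\bd=(d_\kappa)$ has weights in $\{0,1\}$, the weight $1$ having multiplicity $d_\kappa$ at the embedding $\kappa$ of $K$. We call $\bd$ \emph{parallel} if $d_\kappa$ is independent of $\kappa$. Finally $\tau$ is an inertial type whose image has exponent dividing $N$.

Attached to such a triple is the reduced $\cO$-flat quotient $R$ of the framed deformation ring of $\bar\rho$ which parametrizes the potentially Barsotti--Tate lifts of type $(\bd,\tau)$, cf.\ \cite{Kis08}. We write $\tilde R$ for its normalization and
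\[
\Theta\colon Y\longrightarrow\Spec R
\]
for Kisin's resolution, recalled in \S\ref{recoll}.

\begin{thm}\label{main}\hfill
\begin{enumerate}
\item[i)] Assume $eN\le p-1$. For every triple $(\bar\rho,\bd,\tau)$ one has $H^i(Y,\cO_Y)=0$ for all $i>0$, and $\tilde R$ is Cohen--Macaulay with reduced special fiber.
\item[ii)] Assume $eN\ge p$. There is a triple $(\bar\rho,\bd,\tau)$, with $\bd$ parallel, such that $H^1(Y,\cO_Y)\ne0$ and such that $\tilde R$ has a localization of depth $2$ and dimension at least $3$. In particular, $\tilde R$ is not Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{rmk}
i) For $eN<p-1$, part i) follows directly from the uniqueness of finite flat models \cite{Ray74} and the theory of local models. The content of part i) is the case $eN=p-1$.

ii) The rank in part ii) is large, and we have not determined the smallest rank in which the failure occurs. In particular, we make no claim about rank two when $eN\ge p$. The prime $2$ is not treated.
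\end{rmk}

Taking $N=1$ gives the following.

\begin{cor}
The Barsotti--Tate deformation rings of $K$ have Cohen--Macaulay normalization in all ranks if and only if $e\le p-1$.
\end{cor}

Taking $N=p-1$ and $N=p+1$ gives the answer to the higher rank version of \cite[Thm.~1.1.1]{LMM}.

\begin{cor}
For $K=\Q_p$ and any tame principal series type, of any rank, $\tilde R$ is Cohen--Macaulay. On the other hand, for every $K$, including $\Q_p$, there is a triple with $\tau$ of exponent dividing $p+1$ for which $\tilde R$ is not Cohen--Macaulay.
\end{cor}

Part i) of the theorem is proved in \S\ref{sec:pos} and part ii) in \S\ref{sec:neg}.

\section{Preliminaries on Kisin modules}

\subsection{Recollections}\label{recoll}
Index the embeddings of the residue field of $K$ into $\F$ by $\sigma\in\Z/f$. Let $Q_\sigma\in\cO[v]$ be the corresponding conjugates of the Eisenstein polynomial of a uniformizer of $K$. Let $\Lambda$ be an $\cO$-algebra in which $p$ is nilpotent. We grade $\Lambda\pot u$ by $\Z/N$, with $u$ in degree $1$, and put $v=u^N$. Let $\varphi$ be the $\Lambda$-linear map $u\mapsto u^p$. For a graded module $L$ we grade $\varphi^*L$ by giving $1\otimes x$ the degree $p\deg x$.

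A \emph{Kisin module} over $\Lambda$ is a tuple $L=(L_\sigma)$ of graded projective $\Lambda\pot u$-modules of the same finite rank, together with graded injections
\[
\phi_\sigma\colon\varphi^*L_{\sigma-1}\longrightarrow L_\sigma
\]
whose cokernels are killed by $Q_\sigma(v)$. These are the Breuil--Kisin modules of height at most $1$ with tame descent data, decomposed according to embeddings and characters of inertia \cite[\S3]{CL18}, \cite[\S2]{CEGSa}. The \emph{type} of $L$ is the family of graded ranks $\tau_\sigma(t)\in\Z[t]/(t^N-1)$ of the modules $L_\sigma/uL_\sigma$. Inertial types of exponent dividing $N$ correspond to the families with $\tau_\sigma(t)=\tau_{\sigma-1}(t^p)$. We use the following three facts.

\smallskip
\noindent\textbf{(R1) Local models.}
Let $L$ have type $\tau$. The graded pieces of $L_\sigma$ form a lattice chain over $\Lambda\pot v$, and $\im\phi_\sigma$ is a subchain. Reduction modulo $Q_\sigma$ gives a point of the naive local model for $\Res_{K/\Q_p}\GL_n$, at the parahoric level determined by $\tau$, well defined up to the parahoric group.

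This morphism of stacks is smooth \cite[Thm.~1.1]{CL18}. The reference assumes $N\mid p^f-1$, but only the gradings are used. Indeed, a lift of the subchain along a nilpotent thickening is a graded projective module, so its graded isomorphism with $\varphi^*L_{\sigma-1}$ lifts.

The flat local model attached to $\bd$ is normal and Cohen--Macaulay, and its special fiber is reduced with normal irreducible components \cite{Lev16}, \cite[Thm.~2.1]{HR23}. If all $d_\kappa$ equal $d$, this special fiber contains every point at which all graded pieces of all $\coker\phi_\sigma$ have dimension $ed$, by topological flatness \cite{Go05}.

We write $\cM$ for the quotient of this special fiber by the parahoric group. We write $\cC$ for the algebraic stack over $\F$ of Kisin modules of type $\tau$ lying over $\cM$. Thus $\cC\to\cM$ is smooth.

\smallskip
\noindent\textbf{(R2) The resolution.}
A Kisin module over a finite ring determines a representation of $G_K$, and this representation depends only on $L[1/u]$. The morphism $\Theta$ is projective and is an isomorphism after inverting $p$. The completion of $Y$ along its closed fiber classifies Kisin modules of type $\tau$ lying over the flat local model, together with a basis of the associated representation in which it lifts $\bar\rho$. See \cite[\S\S2.1--2.4]{Kis09} and \cite[\S5]{CL18}.

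By (R1), $Y$ is $\cO$-flat, normal and Cohen--Macaulay, and its special fiber $\bar Y$ is reduced. In particular $\tilde R=\Gamma(Y,\cO_Y)$.

\smallskip
\noindent\textbf{(R3) Scheme-theoretic images.}
The morphism $L\mapsto L[1/u]$ from $\cC$ to the stack of \'etale $\varphi$-modules is representable and proper \cite{PR09}. Its scheme-theoretic image $\cZ$ is an algebraic stack of finite type over $\F$, cf.\ \cite[\S5]{EG21}. Write $\pi\colon\cC\to\cZ$ for the induced morphism. By (R2),
\[
\bar Y=\cC\times_\cZ\Spec\bar R,
\]
where $\bar R$ is a Noetherian versal ring of $\cZ$ at the point given by $\bar\rho$; compare \cite[\S3]{CEGSb}. The morphism $\Spec\bar R\to\cZ$ is flat with regular fibers.

\subsection{Models}
From now on all Kisin modules are in characteristic $p$, and unless otherwise stated their coefficients lie in a finite extension of $\F$. The height condition says that
\[
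\psi_\sigma=u^{e'}\phi_\sigma^{-1}
\]
maps $L_\sigma$ to $\varphi^*L_{\sigma-1}$. Put $\deg_\sigma L=\dim\coker\phi_\sigma$ and $\deg L=\sum_\sigma\deg_\sigma L$.

We call $L$ \emph{\'etale} if all $\phi_\sigma$ are bijective, and \emph{multiplicative} if all $\psi_\sigma$ are bijective. (These names are interchanged in \cite{Kis09}.) The dual $L^\vee$, whose $\phi$ is the transpose of $\psi$, exchanges the two notions. Composing the $\phi_\sigma$, resp.\ the $\psi_\sigma$, modulo $u$ around $\Z/f$ gives endomorphisms $\Phi$, resp.\ $\Psi$, of $L_0/uL_0$.

Let $M=L[1/u]$. A \emph{model} of $M$ is a graded lattice stable under $\phi$ and $\psi$. Sums and intersections of models are models. A model of $M$ induces models of the sub- and quotient modules of $M$. If $L'\subset L$ are models and $r_\sigma=\dim L_\sigma/L'_\sigma$, then
\begin{equation}\label{deg}
\deg_\sigma L'=\deg_\sigma L+p\,r_{\sigma-1}-r_\sigma .
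\end{equation}
So $\deg L'>\deg L$ unless $L'=L$. It follows that $M$ has a maximal and a minimal model. An \'etale model is maximal, and a multiplicative model is minimal. The models form a projective scheme, which we give its reduced structure. The closed fiber of $\Theta$ is supported on the models which lie in $\cC$.

\begin{lem}\label{clopen}
Let $0\to M'\to M\to M''\to0$ be exact.
\begin{enumerate}
\item[i)] Suppose that $M'$ has an \'etale model $\fA$, and that no eigenvalue of $\Phi$ on $\fA$ occurs for a model of $M''$. Then the locus of models $L$ of $M$ with $L\cap M'=\fA$ is open and closed.
\item[ii)] Suppose that $M''$ has a multiplicative model $\fB$, and that no eigenvalue of $\Psi$ on $\fB$ occurs for a model of $M'$. Then the locus of models of $M$ with image $\fB$ is open and closed.
\end{enumerate}
Moreover, only finitely many eigenvalues of $\Phi$ and $\Psi$ occur among the models of a given $M$.
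\end{lem}

\begin{proof}
The coefficients of the characteristic polynomial $\chi_L$ of $\Phi$ are regular functions on a reduced projective scheme, so $\chi_L$ is locally constant. The same holds for $\Psi$. This gives the last assertion.

The polynomial $\chi_L$ is multiplicative in exact sequences. Hence $\chi_\fA$ divides $\chi_L$ if and only if $\chi_{L\cap M'}=\chi_\fA$. In that case $L\cap M'$ is \'etale, hence equal to $\fA$. This proves i), and ii) is dual.
\end{proof}

\subsection{A lemma on extensions}
Let $\mathsf A=\sum_ku^k\mathsf A_k$ be a polynomial with coefficients in $\End(W)$, for a finite dimensional $\F$-space $W$, such that $u^{e'}\mathsf A^{-1}$ is integral. We define a Kisin module $\Ind(\mathsf A)$ as follows. For each $\sigma$ take $\F\pot u\otimes W\otimes\F[\Z/N]$, with $w\otimes[i]$ in degree $i$, and put
\[
\phi_\sigma\big(1\otimes(w\otimes[i])\big)=\sum_ku^k\,\mathsf A_kw\otimes[pi-k].
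\]
If $u^{e'}\mathsf A^{-1}=\sum_ku^k\mathsf A'_k$, then $\psi_\sigma$ sends $w\otimes[j]$ to $\sum_ku^k\otimes(\mathsf A'_kw\otimes[p^{-1}(j-k)])$. The type of $\Ind(\mathsf A)$ is a multiple of $1+t+\dots+t^{N-1}$, and
\[
\deg_\sigma\Ind(\mathsf A)=N\cdot\operatorname{ord}_u\det\mathsf A .
\]

For $\alpha\in\F^\times$ let $\fE_\alpha=\Ind(\alpha)$. It is \'etale of rank $N$, and its $\Phi$ is $\alpha^f$ times a permutation matrix. After enlarging $\F$, we can therefore choose $\alpha$ so that the eigenvalues of $\Phi$ avoid any given finite set.

Fix $\fE=\fE_\alpha$. For a Kisin module $L$, let $H^0(L)$ and $H^1(L)$ be the kernel and the cokernel of
\[
C^0=\bigoplus_\sigma\Hom(L_\sigma,\fE_\sigma)\longrightarrow C^1=\bigoplus_\sigma\Hom(\varphi^*L_{\sigma-1},\fE_\sigma),\qquad y\mapsto y\phi_L-\phi_\fE\varphi^*y,
\]
where all homomorphisms are graded. Then $H^1(L)$ classifies the extensions of $L$ by $\fE$. For $\xi\in(C^1)^m$, let $L(\xi)$ be the module $\fE^m\oplus L$ with
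\[
\phi=\begin{pmatrix}\phi_\fE&\xi\\0&\phi_L\end{pmatrix}.
\]
The image of this $\phi$ is $\fE^m\oplus\im\phi_L$, independently of $\xi$. In particular $L(\xi)$ is a Kisin module.

\begin{lem}\label{univ}\hfill
\begin{enumerate}
\item[i)] One has $\dim H^1(L)=\deg L+\dim H^0(L)$, and $H^0(L)$ depends only on $L[1/u]$.
\item[ii)] If the entries of $\xi$ span $H^1(L)$, then $L(\xi)$ is the maximal model of $L(\xi)[1/u]$.
\end{enumerate}
\end{lem}

\begin{proof}
Graded maps to $\fE_\sigma$ are the same as arbitrary linear maps to $\F\pot u$. So $y\mapsto y\phi_L$ is injective with cokernel of dimension $\deg L$. For $k>e$, the map $y\mapsto\phi_\fE\varphi^*y$ sends $v^kC^0$ into $v^{pk}C^1\subset v^{k+1}C^0\phi_L$. Hence the differential maps $v^kC^0$ bijectively onto $v^kC^0\phi_L$. Comparing the finite dimensional quotients gives the formula. Any morphism $L[1/u]\to\fE[1/u]$ sends $L$ into the maximal model $\fE$, which proves the rest of i).

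For ii), take a model containing $L(\xi)$. It meets $\fE^m[1/u]$ in $\fE^m$, so it is an extension of a model $L'\supset L$ by $\fE^m$. This extension pulls back to $L(\xi)$. Thus $H^1(L')\to H^1(L)$ is surjective. By i) we get $\deg L'\ge\deg L$, and so $L'=L$.
\end{proof}

\section{Cohen--Macaulayness for small ramification}\label{sec:pos}

\subsection{A vanishing lemma}
Let $V_\lambda$ be finitely many vector spaces over $\F$, and let $G=\prod\GL(V_\lambda)$, with Lie algebra $\fg$. Let $X=G/P$ be a product of Grassmannians of the $V_\lambda$, with tautological sub- and quotient bundles $\cU_\lambda$ and $\cQ_\lambda$. Let $\cP\subset\fg\otimes\cO_X$ be the bundle associated with $\fp=\operatorname{Lie}P$.

\begin{lem}\label{vanish}
Let $\cN$ be a vector bundle on $X$ with a filtration whose quotients are $\cP$, occurring once, and bundles of the form $\cO_X$, $\cU_\lambda$, $\cQ_\lambda^*$ or $\cU_\lambda\otimes\cQ_\mu^*$. Then for $i>0$ and $j\ge0$,
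\[
H^i(X,\Sym^j\cN^*)=H^i(X,\Sym^j\cN^*\otimes\det\cN^*\otimes\omega_X)=0 .
\]
\end{lem}

\begin{proof}
We may replace $\cN$ by its associated graded $\cP\oplus\cE$. Since $\fg/\fp$ is the tangent space of $X$, we have $\det\cP^*\otimes\omega_X\simeq\cO_X$.

By the Cauchy filtration and the tensor product theorem for good filtrations \cite{Mat90}, the bundles $\Sym^j\cE^*$ and $\Sym^j\cE^*\otimes\det\cE^*$ are filtered by tensor products of Schur functors of the $\cU_\lambda^*$ and the $\cQ_\lambda$. By Kempf's theorem, each such product is the derived direct image of a globally generated line bundle $\cL$ on $G/B$, where $B\subset P$ is a Borel subgroup. So it suffices to show that
\[
\mathcal H=H^i(G/B,\Sym\cP^*\otimes\cL)
\]
vanishes for $i>0$.

The support of the $\F[\fg]$-module $\mathcal H$ is stable under translation by scalar matrices. It is therefore enough to show that it does not meet $G\subset\fg$. The restriction of $\mathcal H$ to $G$ is
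\begin{equation}\label{Bcoh}
H^i\big(B,\ \F[G]\otimes\F[P]\otimes\chi\big).
\end{equation}
Here $\chi$ is the character defining $\cL$, and $B$ acts on $G$ by translation and on $P$ by conjugation.

Recall that a dual Joseph module $J$ is the space of sections over a Schubert variety of a globally generated equivariant line bundle on $G/B$. A minimal relative Schubert module $S$ is the subspace of such sections which vanish on the boundary. A filtration by modules $J$ is called excellent. We use the following results, cf.\ \cite{vdK93}.
\begin{enumerate}
\item[a)] The $B\times B$-module $\F[B]$ is filtered by modules $J\boxtimes S$, and $H^i(B,J\otimes S)=0$ for $i>0$ and all $J,S$ \cite{vdK89}.
\item[b)] Induction from $B$ to $P$ takes a dual Joseph module to a dual Joseph module, and its higher derived functors vanish on them.
\item[c)] The tensor product of a module having an excellent filtration with $\chi$, or with a $G$-module having a good filtration, again has an excellent filtration \cite{Mat89,Mat90}.
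\end{enumerate}
The module $\F[P]$ is induced from $\F[B]$ in the first factor. By a) and b), it is filtered by modules $J\boxtimes S$. As $\F[G]$ has a good filtration, c) shows that the coefficients in \eqref{Bcoh} are filtered by modules $J\otimes S$. Now apply a).
\end{proof}

\subsection{Semisimple reduction}\label{ssred}
Call a point of $\cZ$ \emph{good} if near it the sheaves $R^i\pi_*\cO_\cC$ vanish for $i>0$ and $\pi_*\cO_\cC$ is Cohen--Macaulay. The good locus is open. By (R3), the point given by $\bar\rho$ is good if and only if
\begin{equation}\label{good}
H^i(\bar Y,\cO_{\bar Y})=0\ \text{ for }i>0,\qquad\text{and}\qquad\Gamma(\bar Y,\cO_{\bar Y})\text{ is Cohen--Macaulay.}
\end{equation}

Let $L$ be a point of $\cC$. A Jordan--H\"older filtration of $M=L[1/u]$ puts $\phi$ and $\psi$ in block triangular form. Conjugating by a one-parameter subgroup gives a family of Kisin modules over $\mathbb A^1$. It is isomorphic to $L$ away from $0$, and its fiber at $0$ is a model of the semisimplification of $M$. The family lies in $\cC$, because $\cC$ is closed in the stack of Kisin modules of type $\tau$. Hence every nonempty closed subset of $\cZ$ contains a semisimple point.

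It therefore suffices to prove \eqref{good} when $M$ is a direct sum of absolutely simple modules.

\subsection{The Kisin variety}
Let $L'\subsetneq L$ be two models, put $D=L/L'$, and let $k\ge1$ be minimal with $u^kD=0$. Multiplication by $u^{e'}=\psi\phi$ on $\varphi^*D$ factors through $D$. Hence
\begin{equation}\label{exponent}
pk\le k+e'.
\end{equation}
If $e'<p-1$, this is impossible, so $M$ has only one model. For the rest of this subsection and the next we assume that $e'=p-1$ and that $M$ is as at the end of \S\ref{ssred}.

Then \eqref{exponent} gives $k=1$. The identity $\psi\phi=u^{p-1}$ shows that the maps $D_{\sigma-1}\to D_\sigma$ induced by $\phi$ are injective. So $\Phi$ is not nilpotent on $L_0/uL_0$, and $L$ contains a nonzero \'etale submodule.

An \'etale Kisin module is determined by its reduction modulo $u$, and $\Phi$ preserves degrees because $p\equiv1\bmod N$. Thus the absolutely simple \'etale modules $\fD_\lambda$ have rank one, and they are indexed by an eigenvalue and a degree. We have $\Ext^1(\fD_\lambda,\fD_\mu)=0$ for $\lambda\ne\mu$. The space $\Ext^1(\fD_\lambda,\fD_\lambda)$ is spanned by the class obtained by multiplying $\phi_0$ by $1+\varepsilon$, where $\varepsilon^2=0$. This class stays nonzero after inverting $u$, as maximal models are functorial. Note that $u\fD_\lambda$ is multiplicative.

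Write
\[
M=\bigoplus_\lambda V_\lambda\otimes\fD_\lambda[1/u]\ \oplus\ M^\circ,
\]
where no simple summand of $M^\circ$ has an \'etale model. By the above, $M^\circ$ has a unique model $\fN$, and $\Phi$ is nilpotent on it. So is $\Psi$: a multiplicative quotient $\fB$ of $\fN$ would give the \'etale model $u^{-1}\fB$.

Every model of $M$ lies between $\bigoplus V_\lambda\otimes u\fD_\lambda\oplus\fN$ and $\bigoplus V_\lambda\otimes\fD_\lambda\oplus\fN$. The models are therefore the lattices
\[
L_U=\bigoplus_\lambda\big(U_\lambda\otimes\fD_\lambda+V_\lambda\otimes u\fD_\lambda\big)\oplus\fN,\qquad U_\lambda\subset V_\lambda .
\]
Choosing complements, we have
\begin{equation}\label{split}
L_U\simeq\fA\oplus\fN\oplus\fB,\qquad\fA=\bigoplus U_\lambda\otimes\fD_\lambda,\qquad\fB=\bigoplus(V_\lambda/U_\lambda)\otimes u\fD_\lambda .
\end{equation}
The group $G=\prod\GL(V_\lambda)$ acts on $M$. So each connected component of the reduced closed fiber of $\Theta$ is a product of Grassmannians $X=G/P$.

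\subsection{The formal neighborhood}
Fix such an $X$, and let $\hat Y$ be the completion of $\bar Y$ along $X$.

\begin{prop}\label{formal}
One has $H^i(\hat Y,\cO_{\hat Y})=H^i(\hat Y,\omega_{\hat Y})=0$ for $i>0$, where $\omega_{\hat Y}$ is the completion of the dualizing sheaf of $\bar Y$.
\end{prop}

\begin{proof}
\emph{Step 1: a smooth morphism.}
In an infinitesimal deformation of \eqref{split}, the submodule $\fA$ lifts uniquely. Indeed, existence and uniqueness are governed by the operator $y\mapsto y\phi_\fA-\phi\varphi^*y$ on $\Hom(\fA,\fN\oplus\fB)$. It is bijective, because $\phi_\fA$ is invertible and $\phi$ is topologically nilpotent on $\fN\oplus\fB$. Dually, the quotient $\fB$ lifts uniquely. So a deformation has a canonical three-step filtration, whose middle quotient $\fN'$ deforms $\fN$.

Choose graded bases adapted to this filtration. By the height condition,
\[
\phi=\operatorname{diag}(1,\phi_{\fN'},u^{e'})\cdot g,
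\]
with $g$ invertible, graded and block upper triangular, with middle block $1$. Conversely every such $g$ gives a Kisin module. Hence the passage to $\fN'$ is formally smooth, and the point of the local model depends only on $\fN'$.

We obtain a formally smooth morphism $q\colon\hat Y\to\cD$. Here $\cD$ is the completion at $\fN$ of the stack of those $\fN'$ for which $\fA\oplus\fN'\oplus\fB$ lies in $\cC$. As $\bar Y$ is Cohen--Macaulay, so is $\cD$.

Let $\fm$ be the ideal of the residual gerbe of $\cD$. The formal subscheme $Y'\subset\hat Y$ defined by $\fm$ is formally smooth and has reduced subscheme $X$. Let $\cN$ be the normal bundle of $X$ in $Y'$.

\smallskip
\emph{Step 2: the normal bundle.}
The bundle $\cN$ is $G$-equivariant, so we compute its fiber $\cN_U$ at $L=L_U$ as a $P$-module. Put
\[
T=\ker\big(\Ext^1(L,L)\to\Ext^1(\fN,\fN)\big),
\]
with extensions taken among Kisin modules. By (R2), the tangent space of $Y'$ at $U$ is an extension of $T$ by the space $\mathfrak{gl}_n/\End(L)$ of changes of basis. Its subspace $\End(M)/\End(L)=\fg/\fp$ is the tangent space of $X$. This gives an exact sequence
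\[
0\longrightarrow\mathfrak{gl}_n/\End(M)\longrightarrow\cN_U\longrightarrow T\longrightarrow0 .
\]
The first term is a $G$-module, so it defines a trivial vector bundle.

By Step 1, as a module for the Levi subgroup of $P$,
\[
T=\Ext^1(\fA,\fA)\oplus\Ext^1(\fB,\fB)\oplus\Ext^1(\fN,\fA)\oplus\Ext^1(\fB,\fN)\oplus\Ext^1(\fB,\fA).
\]
Replacing $\phi_0$ by $(1+\varepsilon\xi)\phi_0$, for $\xi\in\fp$, defines a $P$-equivariant map $\fp\to T$. It is injective, as one sees after inverting $u$. It maps the Levi part of $\fp$ isomorphically onto the first two summands. On the piece $U_\lambda\otimes(V_\lambda/U_\lambda)^*$ of the nilradical it is the identity tensored with a nonzero element of $\Ext^1(u\fD_\lambda,\fD_\lambda)$.

Hence $T/\fp$ is a direct sum of copies of
\[
U_\lambda,\qquad(V_\lambda/U_\lambda)^*,\qquad U_\lambda\otimes(V_\mu/U_\mu)^* .
\]
Consider the cocharacter with weight $1$ on the $U_\lambda$ and weight $-1$ on the $V_\lambda/U_\lambda$. It has only the weights $1$ and $2$ on $T/\fp$, and the unipotent radical of $P$ raises weights by $2$. So the radical acts trivially on $T/\fp$. Thus $\cN$ satisfies the hypothesis of Lemma \ref{vanish}.

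\smallskip
\emph{Step 3: d\'evissage.}
Since $q$ is flat, each $\fm^k\cO_{\hat Y}/\fm^{k+1}\cO_{\hat Y}$ is a vector bundle on $Y'$ pulled back from the residual gerbe. It is trivial on $X$, because the middle quotient is constant along $X$. Filtering it by the powers of the ideal of $X$, we get as quotients direct sums of copies of $\Sym^j\cN^*$.

The sheaf $\omega_{\hat Y}$ is the tensor product of $q^*\omega_\cD$ with a line bundle. By adjunction this line bundle restricts to $\det\cN^*\otimes\omega_X$ on $X$. The same two filtrations of $\omega_{\hat Y}$ therefore give direct sums of copies of $\Sym^j\cN^*\otimes\det\cN^*\otimes\omega_X$.

By Lemma \ref{vanish}, none of these quotients has higher cohomology. In particular the transition maps on global sections are surjective, and the vanishing passes to both inverse limits.
\end{proof}

\subsection{Proof of Theorem \ref{main} i)}
If $e'<p-1$, the closed fiber of $\Theta$ has at most one point. So $\Theta$ is finite and $Y=\Spec\tilde R$, and the claim follows from (R2).

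Let $e'=p-1$, and first assume that $M$ is semisimple. By Proposition \ref{formal} and the theorem on formal functions, $\cO_{\bar Y}$ and $\omega_{\bar Y}$ have no higher cohomology. On each connected component of the Cohen--Macaulay scheme $\bar Y$, Grothendieck duality identifies the dualizing complex of $\Gamma(\bar Y,\cO_{\bar Y})$ with a shift of $R\Gamma(\bar Y,\omega_{\bar Y})$. This complex is concentrated in one degree, so \eqref{good} holds. By \S\ref{ssred}, \eqref{good} then holds for every $\bar\rho$.

Since $Y$ is $\cO$-flat, Nakayama's lemma gives $H^i(Y,\cO_Y)=0$ for $i>0$. Consequently $\tilde R\otimes_\cO\F=\Gamma(\bar Y,\cO_{\bar Y})$. This ring is reduced and Cohen--Macaulay, and so $\tilde R$ is Cohen--Macaulay. \qed

\section{Failure of Cohen--Macaulayness}\label{sec:neg}

\subsection{A criterion}

\begin{lem}\label{crit}
Let $A$ be an excellent normal local domain, and let $h\colon Y_1\to\Spec A$ be a projective birational morphism from a normal integral scheme. Assume that $h$ is quasi-finite at every point of codimension one. Assume also that the reduced closed fiber $Z$ is a curve with $H^1(Z,\cO_Z)\ne0$. Then $H^1(Y_1,\cO_{Y_1})\neq0$, and some localization of $A$ has depth $2$ and dimension at least $3$.
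\end{lem}

\begin{proof}
All fibers of $h$ have dimension at most one, so $H^2$ vanishes on coherent sheaves. Hence $H^1(Y_1,\cO)$ surjects onto $H^1(Z,\cO_Z)$, and it is nonzero.

Localize $A$ at a minimal prime $\fq$ of the support of $H^1(Y_1,\cO)$, and let $Z'$ be the new closed fiber. It is connected of dimension one, so $h$ is not quasi-finite at any of its points. Thus all points of $Z'$ have codimension at least two in $Y_1$. The dimension formula at a generic point of $Z'$ gives $\dim A\ge3$.

Since $Y_1$ is normal, $H^1_{Z'}(Y_1,\cO)=0$. Over the punctured spectrum $\Omega$ of $A$ we have $Rh_*\cO=\cO$. Therefore
\[
0\ne H^1(Y_1,\cO)\hookrightarrow H^1(Y_1\setminus Z',\cO)=H^1(\Omega,\cO)=H^2_\fq(A).
\]
As $A$ is normal, its depth is exactly $2$.
\end{proof}

\subsection{A hexagon of models}\label{hexagon}
Assume from now on that $e'\ge p$. Let $V$ be a vector space with endomorphisms $b,c$ such that $cb=0$. On $V\oplus V$ put
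\[
\mathsf A=\begin{pmatrix}b&u\\u^{e'-p}&-c\end{pmatrix},\qquad
\mathsf A'=\begin{pmatrix}u^{p-1}c&u^p\\u^{e'-1}-u^{p-2}bc&-u^{p-1}b\end{pmatrix}.
\]
Using $cb=0$, one checks that $\mathsf A'\mathsf A=u^{e'}$. So $L^+=\Ind(\mathsf A)$ is a Kisin module.

Let $I=\Z/f\times\Z/N$, with the two permutations
\[
\theta_b(\sigma,i)=(\sigma+1,pi),\qquad\theta_c(\sigma,i)=(\sigma+1,pi+p-1).
\]
Let $H\subset\Z/N$ be the subgroup generated by $p-1$. Since $\theta_c\theta_b^{-1}$ is the translation by $(0,p-1)$, the set $I_0=\Z/f\times H$ is a single orbit of the group generated by $\theta_b$ and $\theta_c$.

Let $U=(U_x)_{x\in I}$ be a family of subspaces of $V$, with $U_x=V$ for $x\notin I_0$. Define $L_U\subset L^+$ by requiring that the first component of an element of $L^+_\sigma$ lie in $\bigoplus_iU_{(\sigma,i)}\otimes[i]$ modulo $u$. Let $L^-$ be the smallest of these lattices. The $L_U$ are exactly the graded lattices between $L^-$ and $L^+$.

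Membership in $\varphi^*L_U$ is a condition on the first component modulo $u^p$. The first row of $\mathsf A$ is $(b,0)$ modulo $u$, and the first row of $\mathsf A'$ is $(u^{p-1}c,0)$ modulo $u^p$. Hence $L_U$ is a model if and only if
\begin{equation}\label{stable}
bU_x\subset U_{\theta_bx}\quad\text{and}\quad cU_{\theta_cx}\subset U_x\qquad\text{for all }x\in I_0 .
\end{equation}
In particular $L^-$ is a model.

We now specify $(V,b,c)$. Let $S$ be the space of $3\times3$ matrices with zero diagonal, let $W=\F^3$, and let $\partial_j\colon S\to W$ be the $j$-th column. Put
\[
V=S_1\oplus S_2\oplus S_3\oplus S_0\oplus W,
\]
where each $S_j$ is a copy of $S$. Choose $\ell\geq1$ with $\theta_b^\ell=\theta_c^\ell=1$, and nonzero scalars $\gamma_1,\gamma_2,\gamma_3,\delta_0,\delta_1$ with pairwise distinct $\ell$-th powers.
\begin{itemize}
\item Let $c$ act by $\gamma_j$ on $S_j$ for $j=1,2,3$, and by zero on $S_0\oplus W$.
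\item Let $b$ act by $\delta_0$ on $S_0$ and by $\delta_1$ on $W$. For $s\in S_j$ with $j=1,2,3$, put $b(s)=(s,\partial_js)\in S_0\oplus W$.
\end{itemize}
Then $cb=0$.

If \eqref{stable} holds, each $U_x$ is stable under $b^\ell$ and $c^\ell$. It is therefore the direct sum of its intersections with the five summands of $V$, and the dimensions of these intersections are locally constant. Let $Z$ be the reduced open and closed locus on which all five are lines, for every $x\in I_0$.

\begin{lem}\label{hex}
The scheme $Z$ is a cycle of six projective lines. In particular it is connected and $H^1(Z,\cO_Z)\ne0$.
\end{lem}

\begin{proof}
On $Z$, condition \eqref{stable} says the following. The lines in $S_1,S_2,S_3$ are constant along $\theta_c$. The lines in $S_0$ and $W$ are constant along $\theta_b$. For $j=1,2,3$, the line in $S_j$ at $x$ equals the line in $S_0$ at $\theta_bx$, and $\partial_j$ maps it into the line in $W$ at $\theta_bx$.

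Thus the four lines in the copies of $S$ agree. They are constant along both permutations, and so are independent of $x\in I_0$. The remaining condition is that this line is spanned by a matrix of rank one, whose column space is the line in $W$. Hence
\[
Z\simeq\{(y,z)\in\mathbb P^2\times\mathbb P^2\mid y_1z_1=y_2z_2=y_3z_3=0\}.
\]
This is the union of the six lines on which $y$ or $z$ is a coordinate point, and these lines meet in a cycle.
\end{proof}

For $U\in Z$ and $x\in I_0$, the codimension $r$ of $U_x$ is constant. The type of $L_U$ at every $\sigma$ is that of $L^+$ minus
\[
r(1-t)\sum_{i\in H}t^i .
\]
This is invariant under $t\mapsto t^p$, because $p-1\in H$. So it is an inertial type of exponent dividing $N$.

By \eqref{deg}, $\deg_\sigma L_U=\deg_\sigma L^++(p-1)r|H|$. This number is independent of $\sigma$ and divisible by $N$. We add to all the $L_U$, including $L^\pm$, a common direct summand $\Ind(u^a)$, with $0\le a<e$ chosen so that $\deg_\sigma L_U$ becomes divisible by $e'$ for $U\in Z$. We keep the same notation.

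\subsection{Isolating the hexagon}
The module $L^+[1/u]$ may have models which do not lie between $L^-$ and $L^+$. We separate $Z$ from them in two steps, and then make one further modification.

\subsubsection{Step 1}
By Lemma \ref{univ}, there is an extension $\tilde L^+$ of $L^+$ by a power of $\fE_1$ which is the maximal model of $\tilde M=\tilde L^+[1/u]$. Let $\tilde L_U$ and $\tilde L^-$ be the preimages of $L_U$ and $L^-$.

\subsubsection{Step 2}
Choose $\beta$ so that no eigenvalue of $\Psi$ on $\fE_\beta^\vee$ occurs for a model of $\tilde M$. By the dual of Lemma \ref{univ}, there is an extension
\[
0\longrightarrow\tilde L^-\longrightarrow\hat L^-\longrightarrow\fB\longrightarrow0,
\]
with $\fB$ a power of $\fE_\beta^\vee$, such that $\hat L^-$ is the minimal model of $\hat M=\hat L^-[1/u]$. Put $\hat L_U=\hat L^-+\tilde L_U$.

Let $L$ be a model of $\hat M$ with image $\fB$. It contains $\hat L^-$, so $L=\hat L^-+(L\cap\tilde M)$. Moreover $\tilde L^-\subset L\cap\tilde M\subset\tilde L^+$. Hence $L=\hat L_U$ for a unique $U$ satisfying \eqref{stable}. Conversely, each such $U$ gives a model with image $\fB$. By Lemma \ref{clopen} ii), the map $U\mapsto\hat L_U$ identifies $Z$ with a connected component of the scheme of models of $\hat M$.

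\subsubsection{Step 3}
Choose $\alpha$ so that no eigenvalue of $\Phi$ on $\fE_\alpha$ occurs for a model of $\hat M$. Let $m=\dim H^1(\hat L_U)$, formed with respect to $\fE_\alpha$. By Lemma \ref{univ} i), $m$ is independent of $U\in Z$. Put
\[
M=\fE_\alpha^m[1/u]\oplus\hat M,\qquad L'_U=\fE_\alpha^m\oplus\hat L_U .
\]
The projection of any model of $M$ to the first summand lies in $\fE_\alpha^m$. So the models which contain $\fE_\alpha^m$ are the direct sums of $\fE_\alpha^m$ with a model of $\hat M$. By Lemma \ref{clopen} i), the map $U\mapsto L'_U$ identifies $Z$ with a connected component of the scheme of models of $M$.

\subsection{Proof of Theorem \ref{main} ii)}
The three steps change the type by a multiple of $1+t+\dots+t^{N-1}$, and they change every $\deg_\sigma$ by the same multiple of $e'$. Hence for $U\in Z$ the module $L'_U$ has an inertial type $\tau$ of exponent dividing $N$, and $\deg_\sigma L'_U=e'd$ with $d$ independent of $\sigma$.

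The source and the target of $\phi_\sigma$ have the same graded rank. So the graded dimension of $\coker\phi_\sigma$ is killed by $1-t$, and all its graded pieces have dimension $ed$. By (R1), the $L'_U$ lie in the stack $\cC$ attached to $\tau$ and to the parallel Hodge type $\bd$ with all $d_\kappa=d$.

Let $\bar\rho$ be the representation attached to $M$. Then $Z$ is a connected component of the reduced closed fiber of the resolution $Y$ for $(\bar\rho,\bd,\tau)$. As $R$ is complete, $Z$ is the reduced closed fiber of a connected component $Y_1$ of $Y$. The ring $A=\Gamma(Y_1,\cO)$ is a local factor of $\tilde R$. By Lemmas \ref{crit} and \ref{hex}, it remains to show that $Y_1\to\Spec A$ is quasi-finite at every point of codimension one.

This morphism is an isomorphism after inverting $p$, so we need only consider the generic points of $\bar Y_1$. Every irreducible component of $\bar Y_1$ meets $Z$. By (R3) it therefore dominates an irreducible component $\cC'$ of $\cC$ which contains some $L'_U$ with $U\in Z$. The quasi-finite locus of $\pi$ is open, so it suffices to show that this locus meets $\cC'$.

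Choose $\xi\in(C^1)^m$ whose entries span $H^1(\hat L_U)$, and consider the family
\[
\mathbb A^1\ni s\longmapsto\hat L_U(s\xi).
\]
It passes through $L'_U$ at $s=0$. The image of $\phi$ does not depend on $s$, so the family lies in $\cC$ and has constant image in $\cM$.

The morphism $\cC\to\cM$ is smooth and the irreducible components of $\cM$ are normal. Thus $\cC'$ is a connected component of the preimage of an irreducible component of $\cM$. Our family is connected, lies in that preimage and meets $\cC'$. So it lies in $\cC'$.

For $s\ne0$, the module $\hat L_U(s\xi)$ is a maximal model by Lemma \ref{univ} ii). By \eqref{deg} it is the only model of its degree. The fiber of $\pi$ through it is therefore a single point, as required. \qed

\end{document}
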